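\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{D}

\newcommand{\one}{\mathbbm 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\allowdisplaybreaks[4]

\begin{document}

\title[The weighted quantile process in $L^p(0,1)$]{A characterization of convergence in distribution of the weighted quantile process in $L^p(0,1)$ for $0<p\leq\infty$}
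\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $p\in(0,\infty]$, every weight function and every sampling distribution, we determine whether the weighted quantile process of an iid sample converges in distribution in $L^p(0,1)$. The criterion is differentiability of the quantile function in the weighted norm after an arcsine change of variable, supplemented by an entropy bound when $p=\infty$. The same criterion is necessary and sufficient for the bootstrap to converge. Without weights, it reduces to local absolute continuity and an integral test for $1\leq p<\infty$, to continuous differentiability and a series test for $p=\infty$, and to a condition on the tails alone for $p<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $p\in(0,\infty]$ and give the Lebesgue space $L^p(0,1)$ the metric $\norm{f-g}_p^{p\wedge1}$. Consider an independent and identically distributed (iid) sample $X_1,\dots,X_n$ with distribution function $F$ and quantile function $Q(u)=\inf\{x:F(x)\geq u\}$, and write $F_n$ and $Q_n$ for their empirical counterparts. \citet{BK26} proved that the quantile process $\sqrt n(Q_n-Q)$ has a limit in distribution in $L^1(0,1)$ precisely when $Q$ is locally absolutely continuous and $\int_0^1\sqrt{u(1-u)}\dd Q(u)<\infty$. Here we solve the corresponding problem for every $p$, and for the process multiplied by an arbitrary Borel weight $w:(0,1)\to[0,\infty)$. Nothing is assumed about $F$ or $w$.

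The criterion involves difference quotients of $Q$ whose step at $u$ is approximately proportional to $\sigma(u)\coloneqq\sqrt{u(1-u)}$. Put $\theta(u)\coloneqq2\arcsin\sqrt u$, so that $\theta'=1/\sigma$, and let
\begin{equation*}
\tau_t(u)\coloneqq\theta^{-1}(\theta(u)+t),\qquad J_\epsilon(u)\coloneqq[\epsilon u,\,1-\epsilon(1-u)].
\end{equation*}
We take $\tau_t(u)=0$ if $\theta(u)+t\leq0$ and $\tau_t(u)=1$ if $\theta(u)+t\geq\pi$. For $t\neq0$ and $\epsilon\in(0,1)$ define the nonnegative function
\begin{equation*}
D_{t,\epsilon}(u)\coloneqq\begin{dcases}\frac{Q(\tau_t(u))-Q(u)}{t}&\text{if }\tau_t(u)\in J_\epsilon(u),\\0&\text{otherwise.}\end{dcases}
\end{equation*}
Let $q$ be the derivative of $Q$, set to zero on the null set where $Q$ is not differentiable. Then $D_{t,\epsilon}\to\sigma q$ almost everywhere as $t\to0$, whatever $Q$ may be. To treat $p=\infty$ we also need the logit $\ell(u)\coloneqq\log(u/(1-u))$, the intervals $I_j\coloneqq\{u:j\leq\ell(u)<j+1\}$ for $j\in\mathbb Z$, and the counting function
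\begin{equation*}
N(\eta)\coloneqq\sup_{t\neq0}\#\Big\{j\in\mathbb Z:\inf_{I_j}\sigma\geq\abs t\text{ and }\norm{wD_{t,1/4}\one_{I_j}}_\infty>\eta\Big\},\qquad\eta>0.
\end{equation*}

\begin{property}\label{prop:D}
The function $w\sigma q$ belongs to $L^p(0,1)$, and
\begin{equation}\label{eq:diff}
\lim_{t\to0}\norm{w(D_{t,\epsilon}-\sigma q)}_p=0\quad\text{for every }\epsilon\in(0,1).
\end{equation}
If $p=\infty$ then, in addition,
\begin{equation}\label{eq:entropy}
\lim_{\eta\downarrow0}\eta^2\log(1+N(\eta))=0.
\end{equation}
\end{property}

Our main result, contained in Theorems \ref{thm:suff} and \ref{thm:nec}, is that \emph{$w\sqrt n(Q_n-Q)$ converges in distribution in $L^p(0,1)$ if and only if Property \ref{prop:D} holds, and its bootstrap version converges if and only if Property \ref{prop:D} holds.} Both limits are then $wqB$, where $B$ is a Brownian bridge.

Property \ref{prop:D} can often be made more explicit. For $w=1$, Theorem \ref{thm:explicit} gives the following.
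\begin{enumerate}[label=\upshape(\alph*)]
\item If $1\leq p<\infty$, the quantile process converges if and only if $Q$ is locally absolutely continuous and
\begin{equation}\label{eq:Jp}
\int_0^1(u(1-u))^{p/2}q(u)^p\dd u<\infty.
\end{equation}
\item If $p=\infty$, it converges if and only if $Q$ is continuously differentiable on $(0,1)$ and
\begin{equation*}
\sum_{j\in\mathbb Z}\exp\Big(-c\Big/\sup_{u\in I_j}u(1-u)q(u)^2\Big)<\infty\quad\text{for every }c>0.
\end{equation*}
\item If $0<p<1$, no smoothness is needed. With $s=2p/(2-p)$, the process converges if $\EE\abs{X_1}^{s+\delta}<\infty$ for some $\delta>0$, and only if $x^s\PP(\abs{X_1}>x)\to0$ as $x\to\infty$. The exact tail condition is \eqref{eq:tailUI} below.
\end{enumerate}
Thus the normal quantile process converges exactly when $p<2$ and the Cauchy quantile process exactly when $p<2/3$. If $Q$ is the Cantor function or a nondegenerate Bernoulli quantile function then the process converges exactly when $p<1$, and its limit is zero.

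The case $p=1$ of (a) is the characterization of \citet{BK26}. They also showed that their condition suffices for the bootstrap; its necessity for the bootstrap is part of Theorem \ref{thm:nec}. For $1<p<\infty$, \citet[Section 2.4]{BGLR25} obtain convergence from \eqref{eq:Jp} when $F$ has a continuous density $f$ such that $f\circ Q$ is continuous, and monotone near zero and one. For $p=2$, \citet{LT26} state the condition in (a) as a sufficient one, citing \citet{BGU05}. The integral in \eqref{eq:Jp} is the functional $J_p$ of \citet[Chapter 5]{BL19}, who used it to characterize the distributions for which the Wasserstein distance $\norm{Q_n-Q}_p$ is of order $n^{-1/2}$ in mean or in $p$th mean. Their results are the closest precedent for (a) when $p>1$, but concern moments rather than convergence of the process.

Weighted quantile processes have mostly been studied under smoothness or shape restrictions on $q$. See \citet{M84} and \citet{BGU05} for $p=2$, \citet{CH90,CH93} for other finite $p$, and \citet{CR78} for $p=\infty$ with $w=1/q$. For uniform samples, with the process modified near the endpoints, exact conditions on the weight were found by \citet{O74} and \citet{CHS93}. The series in (b) is a test of the same kind as the Chibisov--O'Reilly test. \citet{BK26b} characterize convergence of the related P-P process in $L^1$.

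One might hope that (a) extends to every weight on replacing $q$ with $wq$. To see that it cannot, compare $Q(u)=u$ with $Q(u)=-e^{1/u}$, taking $w=1/q$ in both cases. Both quantile functions are smooth, and both candidate limits are $B$. The first pair has Property \ref{prop:D} for every $p$. For the second pair, let $t>0$ be small and $2t\leq\theta(u)\leq3t$. Then $u/4\leq\tau_{-t}(u)\leq u/2$, so $w(u)D_{-t,1/4}(u)\geq u^2(e^{1/u}-1)/t$, and \eqref{eq:diff} fails for every $p$. A criterion that covers all weights must therefore use more than the limit process and the local smoothness of $Q$.

Our proof does not use the delta-method. It rests on a scaling observation. On the scale of $\theta$, the error of a uniform sample quantile is of order $m/\sqrt n$ with probability $O(e^{-cm^2})$. Since $Q$ is monotone, the quantile process is then bounded by a constant times $\abs mD_{t,\epsilon}$, with $t$ of order $m/\sqrt n$. Property \ref{prop:D} controls all small $t$ at once, so a large error costs only the factor $\abs m$, however irregular $Q$ and $w$ are. Conversely, errors of order $1/\sqrt n$ have probability bounded away from zero, which lets us recover the difference quotients from the process. The map $\theta$ is the classical variance-stabilizing transformation for proportions, and differences with step $t\sigma(u)$ are the basis of the moduli of smoothness of \citet{DT87}. Our main probabilistic tool is the weighted approximation of \citet{CCHM86}.

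Section \ref{sec:diff} derives the explicit forms of Property \ref{prop:D}. Section \ref{sec:Q} proves its sufficiency and then its necessity. Elementary facts about $\theta$ and $\ell$ are collected in Appendix \ref{sec:scales}.

\section{Differentiability of the quantile function}\label{sec:diff}

This section is deterministic. Throughout the article we write
\begin{equation*}
r\coloneqq\sigma q,\qquad R\coloneqq Q\circ\theta^{-1},\qquad a_j\coloneqq\norm{wr\one_{I_j}}_\infty,\qquad T_\delta\coloneqq(0,\delta)\cup(1-\delta,1).
\end{equation*}
Thus $R$ is nondecreasing on $(0,\pi)$ and $R'\circ\theta=r$ almost everywhere. For $n\geq2$, let $\Pi_n(u)$ be the point of $[1/n,1-1/n]$ nearest to $u$. Lebesgue measure is denoted by $\lambda$, and $C$ denotes a finite constant that may change from line to line.

Call $w$ \emph{regular} if it is continuous and positive and, for each $\epsilon\in(0,1)$, there is a constant $C_\epsilon$ such that $w(u)\leq C_\epsilon w(v)$ whenever $v\in J_\epsilon(u)$. Such a $v$ equals $\epsilon u+(1-\epsilon)z$ for some $z\in[0,1]$, so every positive concave function is regular. Products and positive powers of regular weights are regular. Examples include $u^a(1-u)^b$ with $a,b\geq0$.

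\begin{theorem}\label{thm:explicit}
Property \ref{prop:D} takes the following forms.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{en:finite} If $1\leq p<\infty$ and $w$ is regular, it holds if and only if $Q$ is locally absolutely continuous and $wr\in L^p(0,1)$.
\item\label{en:sup} If $p=\infty$ and $w$ is regular, it holds if and only if $Q$ is continuously differentiable and, with $\exp(-c/0)\coloneqq0$,
\begin{equation}\label{eq:series}
\sum_{j\in\mathbb Z}\exp(-c/a_j^2)<\infty\quad\text{for every }c>0.
\end{equation}
\item\label{en:small} If $p<1$ and $w=1$, it holds if and only if
\begin{equation}\label{eq:tailUI}
\lim_{\delta\downarrow0}\limsup_{t\to0}\int_{T_\delta}D_{t,\epsilon}(u)^p\dd u=0\quad\text{for every }\epsilon\in(0,1).
\end{equation}
For this it is sufficient that $Q/\sigma\in L^p(0,1)$, and necessary that $\sigma^{2/p-1}Q$ tend to zero at both endpoints.
\item\label{en:CR} Let $p<\infty$ and let $w$ be arbitrary. Suppose that $Q$ is continuously differentiable and that $q(v)\leq Cq(u)$ whenever $\abs{\ell(u)-\ell(v)}\leq1$. Then it holds if and only if $wr\in L^p(0,1)$ and $\sqrt n\norm{w(Q\circ\Pi_n-Q)}_p\to0$.
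\end{enumerate}
\end{theorem}

The hypothesis of \ref{en:CR} follows from the condition $\sup\sigma^2\abs{q'}/q<\infty$ of \citet{CR78}. Statement (c) of the introduction follows from \ref{en:small}: a finite moment of order $s+\delta$ gives $\abs Q\leq C\sigma^{-2/(s+\delta)}$, and the necessary condition says that $u(1-u)\abs{Q(u)}^s\to0$.

We first relate \eqref{eq:series} to \eqref{eq:entropy}. The lemma holds for any $Q$ and $w$.

\begin{lemma}\label{lem:count}
Let $N_0(\eta)\coloneqq\#\{j:a_j>\eta\}$. Then $N_0\leq N$, and \eqref{eq:series} holds if and only if $\eta^2\log(1+N_0(\eta))\to0$ as $\eta\downarrow0$. In particular, \eqref{eq:entropy} implies \eqref{eq:series}.
\end{lemma}
\begin{proof}
Convergence almost everywhere gives $\liminf_{t\to0}\norm{wD_{t,1/4}\one_{I_j}}_\infty\geq a_j$ for each $j$, whence $N_0\leq N$. The equivalence follows from the inequalities
\begin{equation*}
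N_0(\eta)e^{-c/\eta^2}\leq\sum_{j\in\mathbb Z}\exp(-c/a_j^2)\leq N_0(1)+\sum_{m=1}^\infty N_0\Big(\frac1{m+1}\Big)e^{-cm^2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We treat \ref{en:finite} and \ref{en:sup} together.

\smallskip
{\em Step 1. Necessity in \ref{en:finite} and \ref{en:sup}.}

A regular weight is bounded away from zero on compact sets, so \eqref{eq:diff} implies that $t^{-1}[R(\cdot+t)-R]\to R'$ in $L^1$ on compact subsets of $(0,\pi)$. Integrating between continuity points $x<y$ of $R$ gives $R(y)-R(x)=\int_x^yR'$. These points are dense and $R$ is monotone, so the identity holds for all $x<y$. Hence $R$ and $Q$ are locally absolutely continuous. If $p=\infty$, the difference quotients of $R$ are then continuous and converge locally uniformly, so $R$ and $Q$ are continuously differentiable. Lemma \ref{lem:count} gives \eqref{eq:series}.

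\smallskip
{\em Step 2. Sufficiency in \ref{en:finite} and \ref{en:sup}.}

Fix $\epsilon$ and put $\omega\coloneqq(w\sigma^{1/p})\circ\theta^{-1}$, where $1/\infty=0$. Then $\norm{w\cdot(g\circ\theta)}_p$ is the norm of $\omega g$ in $L^p(0,\pi)$. For $x=\theta(u)$ define $A_tg(x)\coloneqq\int_0^1g(x+st)\dd s$ if $\tau_t(u)\in J_\epsilon(u)$, and $A_tg(x)\coloneqq0$ otherwise. Absolute continuity gives $D_{t,\epsilon}=(A_tR')\circ\theta$. The weight $w\sigma^{1/p}$ is regular and $J_\epsilon(u)$ is an interval containing $u$, so $\omega(x)\leq C\omega(x+st)$ throughout the integral defining $A_tg(x)$. By Minkowski's inequality,
\begin{equation*}
\norm{\omega A_tg}_p\leq C\norm{\omega g}_p\quad\text{for all }t\neq0.
\end{equation*}
We have $\norm{\omega(A_tg-g)}_p\to0$ for continuous $g$ of compact support, and therefore for every $g$ in the closure of such functions under $g\mapsto\norm{\omega g}_p$. This closure contains $R'$. When $p=\infty$ the reason is that $wr$ is continuous and, by \eqref{eq:series}, vanishes at the endpoints. This proves \eqref{eq:diff}.

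If $\abs t\leq\inf_{I_j}\sigma$, then Lemma \ref{lem:scales}\ref{en:short} and regularity give $\norm{wD_{t,1/4}\one_{I_j}}_\infty\leq C\max_{\abs{i-j}\leq2}a_i$. Thus $N(\eta)\leq5N_0(\eta/C)$, and in case \ref{en:sup} Lemma \ref{lem:count} yields \eqref{eq:entropy}.

\smallskip
{\em Step 3. Proof of \ref{en:small}.}

Fix $\epsilon$ and let $m_j\coloneqq\sup\{\abs{Q(v)}:v\in J_\epsilon(u),\,u\in I_j\}$. Truncate $R$ at $\pm m_j$ and extend it to a nondecreasing function $\tilde R:\mathbb R\to[-m_j,m_j]$. For every $t\neq0$,
\begin{equation}\label{eq:L1local}
\int_{I_j}D_{t,\epsilon}(u)\dd u\leq\sup_{I_j}\sigma\int_{\mathbb R}\frac{\tilde R(x+t)-\tilde R(x)}t\dd x\leq2m_j\sup_{I_j}\sigma.
\end{equation}
As $p<1$, the functions $D_{t,\epsilon}^p$ are uniformly integrable on each $I_j$, so $D_{t,\epsilon}\to r$ in $L^p(I_j)$ by Vitali's theorem. Together with Fatou's lemma on $T_\delta$, this shows that Property \ref{prop:D} is equivalent to \eqref{eq:tailUI}.

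On $I_j$, both $\sigma^2$ and $\lambda(I_j)$ are within constant factors of $e^{-\abs j}$. By H\"older's inequality and \eqref{eq:L1local}, $\int_{I_j}D_{t,\epsilon}^p\leq Ce^{-\abs j(1-p/2)}m_j^p$. Since $Q$ is monotone, there is an integer $k=k(\epsilon)$ such that $m_j\leq\abs{Q(1-\epsilon/2)}+\abs{Q(v)}$ for all $j<0$ and $v\in I_{j-k}$. A symmetric bound holds for $j\geq0$. Therefore
\begin{equation*}
\sum_{j\in\mathbb Z}\sup_{t\neq0}\int_{I_j}D_{t,\epsilon}(u)^p\dd u\leq C+C\norm{Q/\sigma}_p^p,
\end{equation*}
and $Q/\sigma\in L^p(0,1)$ implies \eqref{eq:tailUI}.

For small $t>0$ we have $tD_{t,1/2}\geq R(t)-R(t/2)$ on the set $\{\theta\leq t/2\}$, whose measure is at least $t^2/(4\pi^2)$. Thus \eqref{eq:tailUI} implies $R(t)-R(t/2)=o(t^{1-2/p})$. The exponent is negative, so summing over $2t,4t,\dots$ up to a fixed small level gives $R(t)=o(t^{1-2/p})$. This is the necessary condition at zero, and the other endpoint is symmetric.

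\smallskip
{\em Step 4. Proof of \ref{en:CR}.}

Let $t=\theta(1/n)\leq\pi/\sqrt n$. For large $n$ we have $\abs{Q\circ\Pi_n-Q}\leq t(D_{t,1/2}+D_{-t,1/2})\one_{T_{1/n}}$, so Property \ref{prop:D} implies the two stated conditions.

Conversely, let $t\neq0$ be small, $n=\lceil t^{-2}\rceil$ and $\tau_t(u)\in J_\epsilon(u)$. By Lemma \ref{lem:range}, the values of $\theta$ at $\tau_t(u)$ and $\Pi_n(u)$ differ by at most $C/\sqrt n$, and $\mathrm d\ell/\mathrm d\theta=1/\sigma\leq C\sqrt n$ between these points. Their logits thus differ by at most $C$, and our hypothesis gives $\sqrt n\abs{Q(\tau_t(u))-Q(\Pi_n(u))}\leq Cr(\Pi_n(u))$. The hypothesis also bounds $r(\Pi_n(u))$ by $Cr(u)$ if $u\notin T_{1/(2n)}$, and by $C\sqrt n\abs{Q(\Pi_n(u))-Q(u)}$ if $u\in T_{1/(2n)}$. Hence
\begin{equation*}
D_{t,\epsilon}\leq Cr+C\sqrt n\abs{Q\circ\Pi_n-Q},
\end{equation*}
and \eqref{eq:diff} follows by dominated convergence applied to $w\min\{\abs{D_{t,\epsilon}-r},(C+1)r\}$.
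\end{proof}

\section{The weighted quantile process}\label{sec:Q}

Section \ref{sec:prelim} fixes our conventions and records what we need about uniform samples. The two directions of the main result occupy Sections \ref{sec:suff} and \ref{sec:nec}.

\subsection{Preliminary discussion}\label{sec:prelim}

Let $Q_n^\ast$ be the empirical quantile function of $n$ draws with replacement from $X_1,\dots,X_n$, and write
\begin{equation*}
\rho_n\coloneqq\sqrt n(Q_n-Q),\qquad\rho_n^\ast\coloneqq\sqrt n(Q_n^\ast-Q_n).
\end{equation*}
We do not assume that $w\rho_n$ or $w\rho_n^\ast$ lies in $L^p(0,1)$. To say that either converges in distribution ($\rightsquigarrow$) means that it lies in $L^p(0,1)$ with probability tending to one, and converges in the usual sense when redefined as zero on the exceptional event. Each process is a random linear combination of $wQ$ and the functions $w\one_{((k-1)/n,k/n]}$. So redefined, the processes are therefore Borel measurable and take values in one closed separable subspace of $L^p(0,1)$, even if $p=\infty$. Convergence conditionally on the data in probability refers to the bounded Lipschitz distance, as in \citet[p.~333]{V98}. It implies unconditional convergence to the same law.

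For iid uniform variables $\xi_1,\xi_2,\dots$, let $G_n$ and $U_n$ be the empirical distribution and quantile functions of the first $n$, let $U_{k,n}$ be their order statistics, and put $\alpha_n(u)\coloneqq\sqrt n(G_n(u)-u)$. We always take $n\geq2$. The next lemma is the case $\nu=1/8$ of Theorems 2.1 and 2.2 of \citet{CCHM86}, with the sign of the bridges reversed.

\begin{lemma}\label{lem:CCHM}
The variables $\xi_i$ and a sequence of Brownian bridges $B_n$ can be defined on one probability space in such a way that
\begin{equation*}
K_n\coloneqq\sup_{1/n\leq u\leq1-1/n}\big(2n\sigma(u)^2\big)^{1/8}\,\frac{\abs{\sqrt n(U_n(u)-u)-B_n(u)}+\abs{\alpha_n(u)+B_n(u)}}{\sigma(u)}=O_\PP(1).
\end{equation*}
\end{lemma}

Note that $2n\sigma^2\geq1$ on $[1/n,1-1/n]$. We work on the product of two copies of this space, marking objects from the second copy with a prime. Our assertions depend only on the joint law, for each $n$, of the sample and the bootstrap sample. We may thus take these to be $(Q(\xi_i))_{i\leq n}$ and $(Q_n(\xi_i'))_{i\leq n}$, so that
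\begin{equation*}
Q_n=Q\circ U_n\quad\text{and}\quad Q_n^\ast=Q\circ U_n^\ast,\quad\text{where }U_n^\ast\coloneqq U_n\circ U_n'.
\end{equation*}
Define
\begin{equation*}
Z_n\coloneqq B_n/\sigma,\qquad\zeta_n\coloneqq\sqrt n(\theta\circ U_n-\theta),\qquad\zeta_n^\ast\coloneqq\sqrt n(\theta\circ U_n^\ast-\theta)=\zeta_n\circ U_n'+\zeta_n'.
\end{equation*}
The process $Z_n$ has the law of $e^{-\ell/2}W(e^\ell)$ for a Brownian motion $W$. Its covariance is therefore $\exp(-\abs{\ell(u)-\ell(v)}/2)$, and by scaling and the reflection principle,
\begin{equation}\label{eq:OU}
\PP\Big(\sup_{I_j}\abs{Z_n}\geq x\Big)\leq2e^{-x^2/(2e)}\quad\text{for all }j\in\mathbb Z,\ x\geq0.
\end{equation}
We call the sets $I_{n,j}\coloneqq\Pi_n^{-1}(I_j)$ \emph{cells}. They partition $(0,1)$. A nonempty cell has $\abs j\leq1+\log n$, and all but at most two of the nonempty cells satisfy $I_{n,j}=I_j$.

\begin{lemma}\label{lem:uniform}
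Let $(V_n,y_n,Y_n)$ be either $(U_n,\zeta_n,Z_n)$ or $(U_n^\ast,\zeta_n^\ast,Z_n+Z_n')$. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{en:local} $y_n-Y_n\to0$ in probability, uniformly on compact subsets of $(0,1)$. For almost every $u$, $\sqrt n[Q(V_n(u))-Q(u)]-r(u)Y_n(u)\to0$ in probability.
\item\label{en:global} For each $\gamma>0$ there are constants $K,c>0$ and events $\Omega_n$ with $\PP(\Omega_n)\geq1-\gamma$ such that $\sup\abs{\ell\circ V_n-\ell\circ\Pi_n}\leq K$ on $\Omega_n$, and
\begin{equation*}
\PP\Big(\Omega_n\cap\Big\{\sup_{I_{n,j}}\abs{y_n}\geq x\Big\}\Big)\leq Ke^{-cx^2}\quad\text{for all }n,\ j\text{ and }x\geq0.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For $U_n$, the first assertion of \ref{en:local} follows from Lemma \ref{lem:CCHM} and the mean value theorem, since $\theta'=1/\sigma$. It extends to $U_n^\ast$ because $\sup_u\abs{U_n'(u)-u}\to0$ in probability and $Z_n$ is continuous with a law free of $n$. The second assertion follows at each $u$ for which $R$ is differentiable at $\theta(u)$.

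For \ref{en:global}, recall that $(U_{k,n})_{k\leq n}$ has the law of $(S_k/S_{n+1})_{k\leq n}$, where the $S_k$ are partial sums of iid standard exponential variables. By the strong law of large numbers and symmetry,
\begin{equation}\label{eq:linear}
\max_{k\leq n}\Big|\log\frac{nU_{k,n}}k\Big|+\max_{k\leq n}\Big|\log\frac{n(1-U_{k,n})}{n+1-k}\Big|=O_\PP(1).
\end{equation}
If $k=\lceil nu\rceil$ then $U_n(u)=U_{k,n}$, and $k/n$ and $(n+1-k)/n$ are within a factor of two of $\Pi_n(u)$ and $1-\Pi_n(u)$ respectively. Hence $\sup\abs{\ell\circ U_n-\ell\circ\Pi_n}=O_\PP(1)$.

On $[1/n,1-1/n]$, Lemma \ref{lem:scales}\ref{en:upper} gives $\abs{\zeta_n}\leq2\abs{Z_n}+2K_n$. On $T_{1/n}$, Lemma \ref{lem:scales}\ref{en:size} gives $\zeta_n^2\leq\pi^2\max\{1,nU_{1,n},n(1-U_{n,n})\}$. Thus $\abs{\zeta_n}\leq2\abs{Z_n\circ\Pi_n}+O_\PP(1)$ uniformly on $(0,1)$. Let $\Omega_n$ be the event that the last two $O_\PP(1)$ terms are below a large constant. Then \eqref{eq:OU} proves \ref{en:global} for $U_n$.

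For $U_n^\ast$, use the events $\Omega_n\cap\Omega_n'$ obtained with $\gamma/2$. The function $\ell\circ\Pi_n$ is a truncation of $\ell$, so on $\Omega_n'$ we have $\abs{\ell\circ\Pi_n\circ U_n'-\ell\circ\Pi_n}\leq K$. On $\Omega_n\cap\Omega_n'$ it follows that $\abs{\ell\circ U_n^\ast-\ell\circ\Pi_n}\leq2K$, and that $U_n'$ maps $I_{n,j}$ into the union of the cells $I_{n,i}$ with $\abs{i-j}\leq K+1$. A union bound applied to $\zeta_n^\ast=\zeta_n\circ U_n'+\zeta_n'$ gives the tail bound with new constants.
\end{proof}

\subsection{Sufficiency of Property \ref{prop:D}}\label{sec:suff}

Besides convergence, Property \ref{prop:D} delivers a linear representation and consistency of the bootstrap.

\begin{theorem}\label{thm:suff}
Let $p\in(0,\infty]$ and suppose that Property \ref{prop:D} holds. Then $w\rho_n\rightsquigarrow wqB$ in $L^p(0,1)$, and
\begin{equation}\label{eq:Bahadur}
\big\lVert w\big[\rho_n+q\sqrt n(F_n\circ Q-F\circ Q)\big]\big\rVert_p\to0\quad\text{in probability.}
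\end{equation}
Furthermore, $w\rho_n^\ast\rightsquigarrow wqB$ in $L^p(0,1)$ conditionally on the data in probability.
\end{theorem}

\begin{proof}
Let $(V_n,y_n,Y_n)$ be either triple in Lemma \ref{lem:uniform}, and put $\Psi_n\coloneqq\sqrt n(Q\circ V_n-Q)$. The first three steps show that
\begin{equation}\label{eq:goal}
\norm{w(\Psi_n-rY_n)}_p\to0\quad\text{in probability.}
\end{equation}

\smallskip
{\em Step 1. Bound $\Psi_n$ by difference quotients.}

Fix $\gamma>0$ and take $K$, $c$ and $\Omega_n$ from Lemma \ref{lem:uniform}\ref{en:global}. There are $O(\log n)$ nonempty cells, so after removing events of vanishing probability we may assume that $\sup\abs{y_n}\leq n^{1/4}$ on $\Omega_n$. Since $\gamma$ is arbitrary, it is enough to prove \eqref{eq:goal} on $\Omega_n$. Set
\begin{equation*}
\epsilon\coloneqq e^{-K}/2,\qquad\kappa\coloneqq\sqrt\epsilon,\qquad h_n\coloneqq\kappa/\sqrt n,\qquad t_n\coloneqq n^{-1/4}+h_n,\qquad D_t\coloneqq D_{t,\epsilon/4}.
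\end{equation*}
By \eqref{eq:diff}, $d_n\coloneqq\sup_{0<\abs t\leq2t_n}\norm{w(D_t-r)}_p\to0$. On $\Omega_n$, Lemma \ref{lem:scales}\ref{en:logit} gives $V_n\geq e^{-K}\Pi_n$ and $1-V_n\geq e^{-K}(1-\Pi_n)$. Consequently
\begin{equation}\label{eq:Vn}
V_n(u)\in J_\epsilon(u)\quad\text{and}\quad\sigma(V_n(u))\geq h_n\quad\text{for all }u\in(0,1).
\end{equation}

Let $m=m_n(u)$ be the nonzero integer such that $\kappa(\abs m-1)\leq\abs{y_n(u)}<\kappa\abs m$, chosen positive if $y_n(u)\geq0$ and negative otherwise. Then $V_n(u)$ lies between $u$ and $\tau_{mh_n}(u)$, and $\tau_{mh_n}(u)=\tau_s(V_n(u))$ for some $s$ with $\abs s\leq h_n$. On $\Omega_n$, \eqref{eq:Vn} and parts \ref{en:compose} and \ref{en:short} of Lemma \ref{lem:scales} show that $\tau_{mh_n}(u)\in J_{\epsilon/4}(u)$. As $Q$ is monotone, on $\Omega_n$ we obtain
\begin{equation}\label{eq:key}
\abs{\Psi_n(u)}\leq\kappa\abs mD_{mh_n}(u)\quad\text{and}\quad\abs mh_n\leq t_n,\quad\text{where }m=m_n(u).
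\end{equation}
Moreover, for each $j$ and each fixed integer $m\neq0$,
\begin{equation}\label{eq:bm}
\PP\big(\Omega_n\cap\{m_n(u)=m\text{ for some }u\in I_{n,j}\}\big)\leq b_m\coloneqq Ke^{-c\kappa^2(\abs m-1)^2}.
\end{equation}

\smallskip
{\em Step 2. Prove \eqref{eq:goal} for $p<\infty$.}

By \eqref{eq:key}, on $\Omega_n$ we have $\abs{\Psi_n-rY_n}\leq e_n+g_n$, where
\begin{equation*}
e_n(u)\coloneqq\kappa\abs{m_n(u)}\,\abs{D_{m_n(u)h_n}(u)-r(u)},\qquad g_n\coloneqq\min\big\{\abs{\Psi_n-rY_n},\,(\kappa\abs{m_n}+\abs{Y_n})r\big\}.
\end{equation*}
Summing over the possible values of $m_n(u)$ and using \eqref{eq:bm} and Fubini's theorem,
\begin{equation*}
\EE\one_{\Omega_n}\norm{we_n}_p^p\leq d_n^p\sum_{m\neq0}(\kappa\abs m)^pb_m\to0.
\end{equation*}
The variables $\one_{\Omega_n}(\kappa\abs{m_n(u)}+\abs{Y_n(u)})$ have moments of order $2p$ bounded uniformly in $n$ and $u$. Hence $\EE\one_{\Omega_n}g_n(u)^p\leq Cr(u)^p$, and by Lemma \ref{lem:uniform}\ref{en:local} and uniform integrability this expectation tends to zero for almost every $u$. Dominated convergence gives $\EE\one_{\Omega_n}\norm{wg_n}_p^p\to0$, which proves \eqref{eq:goal}. Note also that $\EE\norm{wqB}_p^p=C\norm{wr}_p^p<\infty$.

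\smallskip
{\em Step 3. Prove \eqref{eq:goal} for $p=\infty$.}

Fix $\eta>0$. By Lemma \ref{lem:count}, \eqref{eq:series} holds. In particular $\norm{wr\one_{T_\delta}}_\infty\to0$ as $\delta\downarrow0$, and by \eqref{eq:OU},
\begin{equation}\label{eq:gausstail}
\sup_n\PP\big(\norm{wrY_n\one_{T_\delta}}_\infty>\eta\big)\leq\sum_{j:\,I_j\cap T_\delta\neq\emptyset}4\exp\Big(-\frac{\eta^2}{8ea_j^2}\Big)\to0\quad\text{as }\delta\downarrow0.
\end{equation}
This also shows that $wqB$ is the almost sure limit in $L^\infty(0,1)$ of its restrictions to $[\delta,1-\delta]$, and so is a Borel random variable with separable range.

Let $\nu_{n,\delta}(m)$ be the number of $j$ for which $\norm{wD_{mh_n}\one_{I_{n,j}\cap T_\delta}}_\infty>\eta/(\kappa\abs m)$. By \eqref{eq:key} and \eqref{eq:bm},
\begin{equation*}
\PP\big(\Omega_n\cap\{\norm{w\Psi_n\one_{T_\delta}}_\infty>\eta\}\big)\leq\sum_{m\neq0}b_m\nu_{n,\delta}(m).
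\end{equation*}
Nonempty cells have $\abs j\leq1+\log n$, and $\inf_{I_j}\sigma\geq\frac12e^{-(\abs j+1)/2}$. Thus at most $C+4\log\abs m$ of them have $I_{n,j}\neq I_j$ or $\inf_{I_j}\sigma<\abs mh_n$. On the others, $D_{mh_n}=D_{mh_n,1/4}$ by Lemma \ref{lem:scales}\ref{en:short}. Therefore
\begin{equation*}
\nu_{n,\delta}(m)\leq C+4\log\abs m+N\big(\eta/(\kappa\abs m)\big).
\end{equation*}
This bound is free of $n$ and $\delta$. By \eqref{eq:entropy} it is finite and of size $e^{o(m^2)}$, so it is summable against $b_m$. For fixed $m$ and large $n$ we have $\norm{wD_{mh_n}\one_{T_\delta}}_\infty\leq d_n+\norm{wr\one_{T_\delta}}_\infty$, so $\nu_{n,\delta}(m)=0$ once $n$ is large and $\delta$ is small. It follows that
\begin{equation}\label{eq:psitail}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP\big(\Omega_n\cap\{\norm{w\Psi_n\one_{T_\delta}}_\infty>\eta\}\big)=0.
\end{equation}

It remains to consider $A\coloneqq[\delta,1-\delta]$. Take $n$ so large that $2t_n\leq\sigma(\delta)$. For almost every $u\in A$ we have $w(u)\abs{D_t(u)-r(u)}\leq d_n$ for all rational $t$ with $0<\abs t\leq2t_n$. Since $tD_t(u)$ is monotone in $t$ on this range, the bound extends to all real $t$ with $0<\abs t\leq t_n$. On $\Omega_n$ we have $\Psi_n(u)=y_n(u)D_t(u)$ with $t=y_n(u)/\sqrt n$, or else $\Psi_n(u)=y_n(u)=0$. Hence
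\begin{equation*}
\one_{\Omega_n}\norm{w(\Psi_n-rY_n)\one_A}_\infty\leq d_n\sup_A\abs{y_n}+\norm{wr}_\infty\sup_A\abs{y_n-Y_n},
\end{equation*}
which tends to zero in probability by Lemma \ref{lem:uniform}\ref{en:local}. With \eqref{eq:gausstail} and \eqref{eq:psitail}, this proves \eqref{eq:goal}.

\smallskip
{\em Step 4. Deduce the three assertions.}

The first case of \eqref{eq:goal}, and the difference of the two cases, give
\begin{equation*}
\norm{w(\rho_n-qB_n)}_p\to0\quad\text{and}\quad\norm{w(\rho_n^\ast-qB_n')}_p\to0\quad\text{in probability.}
\end{equation*}
Both statements of convergence in distribution follow, because $B_n'$ is independent of the data.

We have $F_n=G_n\circ F$, and $F(Q(u))=u$ whenever $q(u)>0$. So \eqref{eq:Bahadur} reduces to $\norm{wq(\alpha_n+B_n)}_p\to0$ in probability. By Lemma \ref{lem:CCHM}, the contribution of $[\delta,1-\delta]$ is $o_\PP(1)\norm{wr}_p$. By \eqref{eq:linear}, $\abs{\alpha_n}\leq O_\PP(1)\sqrt n\sigma^2\leq O_\PP(1)\sigma$ on $T_{1/n}$. With Lemma \ref{lem:CCHM} this gives $\abs{\alpha_n+B_n}\leq\abs{B_n}+O_\PP(1)\sigma$ uniformly on $(0,1)$. The contribution of $T_\delta$ is thus at most $C\norm{wqB_n\one_{T_\delta}}_p+O_\PP(1)\norm{wr\one_{T_\delta}}_p$, which tends to zero in probability as $\delta\downarrow0$, uniformly in $n$.
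\end{proof}

\subsection{Necessity of Property \ref{prop:D}}\label{sec:nec}

In the converse, nothing is assumed about the limit law. For the bootstrap, even unconditional convergence is enough.

\begin{theorem}\label{thm:nec}
Let $p\in(0,\infty]$, and let $(\Xi_n)$ be either $(\rho_n)$ or $(\rho_n^\ast)$. If $w\Xi_n$ converges in distribution in $L^p(0,1)$, then Property \ref{prop:D} holds.
\end{theorem}

The proof uses two lemmas. The first is a standard way to turn pointwise lower bounds into lower bounds on a norm.

\begin{lemma}\label{lem:PZ}
Let $f\geq0$ be measurable, and let $H$ be a jointly measurable process such that $\PP(\abs{H(u)}\geq f(u))\geq c>0$ for almost every $u$. If $0<x<\norm f_p$ then
\begin{equation*}
\PP\big(\norm H_p\geq(c/2)^{1/p}x\big)\geq c/2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $p<\infty$. Truncating $f$, we may assume that $x<\norm f_p<\infty$. The variable $S\coloneqq\int f^p\one(\abs H\geq f)\big/\int f^p$ lies in $[0,1]$ and has mean at least $c$, so $\PP(S\geq c/2)\geq c/2$. Also $\norm H_p^p\geq Sx^p$. For $p=\infty$, define $S$ with $\one(f>x)$ in place of $f^p$, and note that $S>0$ implies $\norm H_\infty\geq x$.
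\end{proof}

The second lemma supplies the pointwise lower bounds.

\begin{lemma}\label{lem:lower}
For each $K\geq1$ there exist $c>0$ and $n_0$ with the following property. Suppose that $n\geq n_0$, that $u\in(0,1)$ is irrational, and that $a,b\in[1/(Kn),1-1/(Kn)]$ satisfy $\abs{\theta(a)-\theta(u)}\vee\abs{\theta(b)-\theta(u)}\leq K/\sqrt n$. Then
\begin{equation*}
\PP\big(\abs{\Xi_n(u)}\geq\tfrac12\sqrt n\abs{Q(b)-Q(a)}\big)\geq c.
\end{equation*}
\end{lemma}
\begin{proof}
Assume that $a\leq b$. We will show, for $u<1/2$, that
\begin{equation}\label{eq:twoprobs}
\PP(U_n(u)\geq b)\geq c\quad\text{and}\quad\PP(U_n(u)\leq a,\ U_n^\ast(u)\geq b)\geq c.
\end{equation}
This suffices for $\rho_n^\ast$. It also suffices for $\rho_n$, because one of $Q(b)-Q(u)$ and $Q(u)-Q(a)$ is at least half of $Q(b)-Q(a)$. For irrational $u>1/2$, the mirror images of \eqref{eq:twoprobs} follow on replacing $\xi_i$ and $\xi_i'$ with $1-\xi_i$ and $1-\xi_i'$, and they serve equally well.

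If no $c$ and $n_0$ exist, then one of the two probabilities tends to zero along a sequence of admissible $(n,u,a,b)$ with $n\to\infty$. Passing to a subsequence, either $k\coloneqq\lceil nu\rceil$ is constant or $nu\to\infty$. Put $s\coloneqq\sigma(u)/\sqrt n$. By Lemma \ref{lem:scales}\ref{en:taylor}, $a$ and $b$ lie within $Ks+K^2/(4n)$ of $u$.

Suppose that $k$ is constant. Then $na\geq1/K$ and $nb$ is bounded. The first probability is at least $(1-b)^n$, and the second is at least
\begin{equation*}
\PP(U_{k,n}\leq a,\ U_{k+1,n}>b)\,\PP(U_{1,n}'>k/n)=\binom nka^k(1-b)^{n-k}(1-k/n)^n.
\end{equation*}
Both are bounded away from zero, a contradiction.

Suppose that $nu\to\infty$. Then $ns\to\infty$ and $s/u\to0$, and eventually $a,b\in[u-2Ks,u+2Ks]$. By the central limit theorem for binomial variables, $(U_n(u)-u)/s$ is asymptotically standard normal, which takes care of the first probability. Let $v\coloneqq u+7Ks$. The events $\{u-4Ks\leq U_n(u)\leq u-2Ks\}$ and $\{U_n'(u)\geq v\}$ are independent and have positive limiting probabilities. Also $U_n(v)-U_n(u)$ is a sum of $7Kns+O(1)$ uniform spacings, so it exceeds $6Ks$ with probability tending to one. When all three events occur, $U_n(u)\leq a$ and $U_n^\ast(u)\geq U_n(v)\geq b$. This is again a contradiction.
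\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $(x_n,y_n,\beta_n)$ be $(0,\zeta_n,B_n)$ if $\Xi_n=\rho_n$, and $(\zeta_n,\zeta_n^\ast,B_n')$ if $\Xi_n=\rho_n^\ast$. In both cases
\begin{equation}\label{eq:Xi}
\Xi_n=\sqrt n\big[R(\theta+y_n/\sqrt n)-R(\theta+x_n/\sqrt n)\big].
\end{equation}
There are four steps, of which the last two concern only $p=\infty$.

\smallskip
{\em Step 1. Identify the limit.}

Let $d_0(f,g)\coloneqq\int_0^1(\abs{f-g}\wedge1)$ be the metric of convergence in measure. By Lemma \ref{lem:uniform}\ref{en:local} and bounded convergence, $d_0(w\Xi_n,wq\beta_n)\to0$ in probability. Given $\gamma>0$, Prokhorov's theorem provides a compact set $\mathcal K\subset L^p(0,1)$ with $\PP(w\Xi_n\in\mathcal K)\geq1-\gamma$ for large $n$. This set is also $d_0$-compact, and the two metrics are uniformly equivalent on it. The portmanteau theorem for $d_0$ gives $\PP(wq\beta_n\in\mathcal K)=\PP(wqB\in\mathcal K)\geq1-\gamma$. As $\gamma$ is arbitrary, $wqB$ lies almost surely in a separable subset of $L^p(0,1)$, and
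\begin{equation}\label{eq:approx}
\norm{w(\Xi_n-q\beta_n)}_p\to0\quad\text{in probability.}
\end{equation}
Lemma \ref{lem:PZ} with $H=wqB$ and $f=wr$ shows that $wr\in L^p(0,1)$.

Call a sequence of measurable sets $(A_k)$ \emph{vanishing} if $p<\infty$ and $\lambda(A_k)\to0$, or if $p=\infty$ and $A_k\subseteq T_{\delta_k}$ for some $\delta_k\to0$. For such a sequence, $\norm{wqB\one_{A_k}}_p\to0$ almost surely. This needs proof only for $p=\infty$. By Blumenthal's zero-one law at each endpoint, $\lim_{\delta\downarrow0}\norm{wqB\one_{T_\delta}}_\infty$ is almost surely constant. If $\tilde B$ is an independent copy of $B$, then separability gives $\PP(\norm{wq(B-\tilde B)}_\infty<\eta)>0$ for every $\eta>0$. Since $B-\tilde B$ has the law of $\sqrt2B$, the constant must be zero.

Using Lemma \ref{lem:PZ} and \eqref{eq:approx}, we conclude that if $(A_k)$ is vanishing and $n_k\to\infty$, then
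\begin{equation}\label{eq:vanish}
\norm{wr\one_{A_k}}_p\to0,\quad\text{and}\quad\norm{w\Xi_{n_k}\one_{A_k}}_p\to0\text{ in probability.}
\end{equation}

\smallskip
{\em Step 2. Transfer \eqref{eq:vanish} to the difference quotients.}

By Lemma \ref{lem:range}, we may apply Lemma \ref{lem:lower} with $a=\Pi_n(u)$ and $b=\Pi_{2n}(u)$. These points coincide outside $T_{1/n}$, so Lemma \ref{lem:PZ} and \eqref{eq:vanish} give $\sqrt n\norm{w(Q\circ\Pi_n-Q\circ\Pi_{2n})}_p\to0$. Now write
\begin{equation*}
\sqrt n(Q\circ\Pi_n-Q)=\sum_{i=0}^\infty2^{-i/2}\sqrt{2^in}\,\big(Q\circ\Pi_{2^in}-Q\circ\Pi_{2^{i+1}n}\big).
\end{equation*}
Since $\norm{\cdot}_p^{p\wedge1}$ is countably subadditive,
\begin{equation}\label{eq:edge}
\sqrt n\norm{w(Q\circ\Pi_n-Q)}_p\to0.
\end{equation}

Fix $\epsilon$, let $t_k\to0$, and put $n_k\coloneqq\lceil t_k^{-2}\rceil$. Wherever $D_{t_k,\epsilon}$ is nonzero,
\begin{equation*}
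D_{t_k,\epsilon}\leq\sqrt{n_k}\abs{Q\circ\tau_{t_k}-Q\circ\Pi_{n_k}}+\sqrt{n_k}\abs{Q\circ\Pi_{n_k}-Q}.
\end{equation*}
At these points Lemma \ref{lem:range} allows us to apply Lemma \ref{lem:lower} to the first term, with $K=\pi^2/\epsilon$. Lemma \ref{lem:PZ}, \eqref{eq:vanish} and \eqref{eq:edge} then give
\begin{equation}\label{eq:Dvanish}
\norm{w(D_{t_k,\epsilon}-r)\one_{A_k}}_p\to0\quad\text{for every vanishing sequence }(A_k).
\end{equation}
Suppose that $p<\infty$. For $\eta>0$, the sets $A_k\coloneqq\{w\abs{D_{t_k,\epsilon}-r}>\eta\}$ form a vanishing sequence, because $D_{t_k,\epsilon}\to r$ almost everywhere. Hence $\limsup_k\norm{w(D_{t_k,\epsilon}-r)}_p\leq\eta$. This proves \eqref{eq:diff}, and with it the theorem for $p<\infty$.

\smallskip
{\em Step 3. Prove \eqref{eq:diff} for $p=\infty$.}

By \eqref{eq:Dvanish}, $\lim_{\delta\downarrow0}\limsup_{t\to0}\norm{w(D_{t,\epsilon}-r)\one_{T_\delta}}_\infty=0$. It remains to prove convergence on $A\coloneqq[\delta,1-\delta]$. Fix $\eta\in(0,1/2)$. Let $t>0$ be small and $n\coloneqq\lceil t^{-2}\rceil$, so that $1\leq\sqrt nt\leq1+\eta$ and $\tau_t(u)\in J_\epsilon(u)$ on $A$. Consider the events
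\begin{align*}
E_n^+&\coloneqq\{-\eta<x_n\leq0\text{ and }1+\eta<y_n<1+2\eta\text{ on }A\},\\
E_n^-&\coloneqq\{0\leq x_n<\eta\text{ and }1-\eta<y_n<1\text{ on }A\}.
\end{align*}
The laws of $Z_n$ and $(Z_n,Z_n+Z_n')$ are free of $n$ and have full support in $C(A)$ and $C(A)^2$ respectively. So $\liminf_n\PP(E_n^\pm)>0$ by Lemma \ref{lem:uniform}\ref{en:local}. By that lemma and \eqref{eq:approx}, the event
\begin{equation*}
\big\{\norm{w(\Xi_n-r(y_n-x_n))\one_A}_\infty\leq\eta\big\}
\end{equation*}
has probability tending to one. For small $t$ it therefore meets both $E_n^+$ and $E_n^-$. By \eqref{eq:Xi} and monotonicity, throughout $A$ we have $D_{t,\epsilon}\leq\Xi_n$ on $E_n^+$ and $\Xi_n\leq(1+\eta)D_{t,\epsilon}$ on $E_n^-$. Choosing one outcome in each intersection gives the deterministic bounds
\begin{equation*}
\frac{(1-2\eta)wr-\eta}{1+\eta}\leq wD_{t,\epsilon}\leq(1+3\eta)wr+\eta\quad\text{almost everywhere on }A.
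\end{equation*}
As $wr$ is essentially bounded and $\eta$ is arbitrary, this proves convergence as $t\downarrow0$. For $t\uparrow0$, reverse the signs of $x_n$, $y_n$ and $\Xi_n$ in the argument.

\smallskip
{\em Step 4. Prove \eqref{eq:entropy}.}

Suppose that \eqref{eq:entropy} fails. Then there exist $b>0$, $\eta_k\to0$, $t_k\neq0$, and sets of $N_k\geq\exp(b^2/\eta_k^2)$ indices $j$ for which
\begin{equation*}
\inf_{I_j}\sigma\geq\abs{t_k}\quad\text{and}\quad\norm{wD_{t_k,1/4}\one_{I_j}}_\infty>\eta_k.
\end{equation*}
Passing to a subsequence, we may take the $t_k$ to have one sign. We assume $t_k>0$, the other case being the same with signs reversed. Put
\begin{equation*}
M_k\coloneqq\tfrac18\sqrt{\log N_k}\quad\text{and}\quad n=n_k\coloneqq\lceil M_k^2/t_k^2\rceil.
\end{equation*}
Then $M_k\to\infty$, $n_k\to\infty$, $M_k\eta_k\geq b/8$ and $M_k\leq\sqrt nt_k\leq M_k+1$.

Discard the indices with $\abs j<N_k/4$, and keep the largest residue class modulo three among the rest. For large $k$, at least $N_k/7$ indices remain, and their intervals lie in $T_{\delta_k}$ for some $\delta_k\to0$. In each such $I_j$ choose an irrational Lebesgue density point of $\{wD_{t_k,1/4}>\eta_k\}$, and call the set of chosen points $\mathcal U_k$. Their logits are at least two apart. They lie in $[1/n,1-1/n]$, because $\sigma\geq t_k\geq1/\sqrt n$ on $\mathcal U_k$.

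We claim that for large $k$, with probability at least $1/2$,
\begin{equation}\label{eq:claim}
x_n\leq0\text{ and }y_n>\sqrt nt_k\text{ on a neighborhood of some point of }\mathcal U_k.
\end{equation}
On that neighborhood, \eqref{eq:Xi} gives $\Xi_n\geq M_kD_{t_k,1/4}$. So the claim implies that $\norm{w\Xi_n\one_{T_{\delta_k}}}_\infty\geq b/8$ with probability at least $1/2$, contradicting \eqref{eq:vanish}. To prove the claim it is enough to find a point of $\mathcal U_k$ at which $y_n>\sqrt nt_k$ and, in the bootstrap case, $x_n<0$. This is because $x_n$ and $y_n$ are continuous at irrational points.

The values of $Z_n$ on $\mathcal U_k$ are standard normal with correlations at most $e^{-1}<1/2$. By the comparison inequality of \citet{S62}, the maximum of any $L$ of them is stochastically larger than $(g_0+\max_{1\leq i\leq L}g_i)/\sqrt2$, where the $g_i$ are iid standard normal. Hence there are absolute constants $\psi(L)\to0$ such that
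\begin{equation}\label{eq:slepian}
\PP\Big(\max_{\mathcal V}Z_n\leq\tfrac23\sqrt{\log L}\Big)\leq\psi(L)\quad\text{whenever }\mathcal V\subseteq\mathcal U_k\text{ and }\#\mathcal V=L.
\end{equation}
The same holds for $-Z_n$. Fix $L$ so large that $\psi(L)+\sup_n\PP(K_n>\frac23\sqrt{\log L})<1/4$, and split $\mathcal U_k$ into $L$ groups of at least $N_k/(8L)$ points each. For $u\in\mathcal U_k$, Lemma \ref{lem:scales}\ref{en:taylor} gives $\tau_{2t_k}(u)-u\leq3t_k\sigma(u)$. Therefore
\begin{equation*}
Z_n(u)>3\sqrt nt_k+K_n\quad\text{implies}\quad\zeta_n(u)>2\sqrt nt_k.
\end{equation*}
Apply \eqref{eq:slepian} to each group. With probability tending to one, every group contains a point where $Z_n>4M_k$, and hence a point where $\zeta_n>2\sqrt nt_k$. This proves \eqref{eq:claim} when $\Xi_n=\rho_n$.

When $\Xi_n=\rho_n^\ast$, let $v_i$ maximize $\zeta_n'$ over the $i$th group. By what was just shown, $\min_{i\leq L}\zeta_n'(v_i)>2\sqrt nt_k$ with probability tending to one. The points $v_i$ and $U_n'(v_i)$ are independent of all unprimed variables. So Lemma \ref{lem:uniform}\ref{en:global} gives $\zeta_n(U_n'(v_i))=O_\PP(1)$, and with probability tending to one,
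\begin{equation*}
y_n(v_i)=\zeta_n'(v_i)+\zeta_n(U_n'(v_i))>\sqrt nt_k\quad\text{for all }i\leq L.
\end{equation*}
Finally, condition on the primed variables and apply \eqref{eq:slepian} to $-Z_n$ on $\{v_1,\dots,v_L\}$. With probability at least $3/4$, some $i$ has $Z_n(v_i)<-K_n$, and hence $x_n(v_i)=\zeta_n(v_i)<0$. This proves \eqref{eq:claim} and completes the proof.
\end{proof}

\citet{BK26} observed that for $p=1$ the norm of the quantile process may converge although the process does not. The two lemmas above show that this cannot happen for $1<p<\infty$. The result is a counterpart in probability to the moment characterizations of \citet{BL19}.

\begin{corollary}\label{cor:Wp}
Let $1<p<\infty$. The sequence $\sqrt n\norm{Q_n-Q}_p$ is stochastically bounded if and only if $Q$ is locally absolutely continuous and satisfies \eqref{eq:Jp}. It then converges in distribution to $\norm{qB}_p$.
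\end{corollary}
\begin{proof}
By Theorems \ref{thm:explicit}\ref{en:finite} and \ref{thm:suff}, only necessity needs proof. Let $t=1/\sqrt n$. Where $\sigma(u)\geq t$, Lemma \ref{lem:lower} applies with $a=u$, $b=\tau_t(u)$ and $K=4$. Lemma \ref{lem:PZ} then gives $\limsup_n\norm{D_{t,1/4}\one(\sigma\geq t)}_p<\infty$, and Fatou's lemma yields \eqref{eq:Jp}. Since $p>1$, Vitali's theorem shows that $D_{t,1/4}\to r$ in $L^1$ on compact sets along this sequence. Local absolute continuity follows as in Step 1 of the proof of Theorem \ref{thm:explicit}.
\end{proof}

\appendix

\section{The arcsine and logit scales}\label{sec:scales}

The two lemmas below follow from the identities
\begin{equation*}
u=\sin^2\frac{\theta(u)}2,\qquad\theta(1-u)=\pi-\theta(u),\qquad\sigma=\frac{\sin\theta}2=\frac1{2\cosh(\ell/2)},\qquad\frac{\mathrm d\ell}{\mathrm d\theta}=\frac1\sigma.
\end{equation*}

\begin{lemma}\label{lem:scales}
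Let $u,v\in(0,1)$ and $t\in\mathbb R$. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{en:compose} If $v\in J_\epsilon(u)$ then $J_{\epsilon'}(v)\subseteq J_{\epsilon\epsilon'}(u)$.
\item\label{en:size} $2\sqrt u\leq\theta(u)\leq\pi\sqrt u$ and $\frac12e^{-\abs{\ell(u)}/2}\leq\sigma(u)\leq e^{-\abs{\ell(u)}/2}$.
\item\label{en:logit} $\abs{\ell(v)-\ell(u)}=\abs{\log(v/u)}+\abs{\log((1-v)/(1-u))}$.
\item\label{en:upper} $\abs{\theta(v)-\theta(u)}\leq2\abs{v-u}/\sigma(u)$.
\item\label{en:taylor} $\abs{\tau_t(u)-u}\leq\abs t\sigma(u)+t^2/4$.
\item\label{en:short} If $\abs t\leq\sigma(u)$ then $\tau_t(u)\in J_{1/4}(u)$ and $\abs{\ell(\tau_t(u))-\ell(u)}\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three parts are immediate. Concavity of $\sigma^2$ gives $\sigma(u+s(v-u))\geq\sqrt{1-s}\,\sigma(u)$ for $s\in[0,1]$, and integrating $1/\sigma$ yields \ref{en:upper}. Part \ref{en:taylor} is Taylor's theorem for $\theta^{-1}(x)=(1-\cos x)/2$. In \ref{en:short} we have $\abs t\leq\theta(u)/2$, so $\tau_t(u)\geq\sin^2(\theta(u)/4)\geq u/4$, and symmetrically $1-\tau_t(u)\geq(1-u)/4$. Since $\abs{\mathrm d\sigma/\mathrm d\theta}\leq1/2$, we have $\sigma\geq\sigma(u)/2$ between $u$ and $\tau_t(u)$, which gives the bound on the logits.
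\end{proof}

\begin{lemma}\label{lem:range}
For every $n\geq2$ we have $\abs{\theta\circ\Pi_n-\theta}\leq\pi/\sqrt n$. If $0<\abs t\leq1/2$ and $n=\lceil t^{-2}\rceil$, then $1\leq\sqrt n\abs t\leq2$, and $\tau_t(u)\in J_\epsilon(u)$ implies
\begin{equation*}
\frac\epsilon{\pi^2n}\leq\tau_t(u)\leq1-\frac\epsilon{\pi^2n}.
\end{equation*}
\end{lemma}
\begin{proof}
The first bound holds because $\theta(1/n)\leq\pi/\sqrt n$, and the bounds on $\sqrt n\abs t$ are clear. For the last assertion we may assume by symmetry that $t<0$. Since $\tau_t(u)>0$, we have $\theta(u)>\abs t$, so $\tau_t(u)\geq\epsilon u\geq\epsilon t^2/\pi^2$ by Lemma \ref{lem:scales}\ref{en:size}. Also $\theta(1-\tau_t(u))\geq\abs t$, so $1-\tau_t(u)\geq t^2/\pi^2$.
\end{proof}

\end{document}
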